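\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\calL}{\mathcal B}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal conditions for $R$-boundedness]{Optimal conditions for $R$-boundedness of operator-valued functions}
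\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ have cotype $q$, let $Y$ have type $p$, and let $\frac1r=\frac1p-\frac1q$. Hyt\"onen and Veraar proved that functions in $B^{d/r}_{r,1}(\R^d;\calL(X,Y))$ have $R$-bounded range. We replace the Besov space by a strictly larger space. For every $p$ and $q$ we obtain the weakest sufficient condition among those which are preserved by bounded linear maps. We also show that the type and cotype assumptions are necessary. For Lipschitz and H\"older functions on a compact metric space we obtain sharp criteria in terms of majorizing measures. The results are applied to settle the endpoint case for functions of bounded $s$-variation.
\end{abstract}

\maketitle

\section{Introduction}

$R$-boundedness (see Section~\ref{ss:R}) is a randomized form of uniform boundedness for families of operators. It was singled out by Berkson and Gillespie \cite{BG} and developed by Cl\'ement, de Pagter, Sukochev and Witvliet \cite{CPSW}. Since the work of Weis \cite{We} on maximal regularity it has been a standard hypothesis for Fourier multipliers and evolution equations (cf.\ \cite[Chapter 8]{HNVW}). It is often hard to verify directly, so one looks for criteria which involve operator norms only.

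Let $X$ and $Y$ be Banach spaces with cotype $q$ and type $p$, respectively, and let $\frac1r=\frac1p-\frac1q$. If $r=\infty$, then all bounded subsets of $\calL(X,Y)$ are $R$-bounded, and this property characterizes cotype $2$ and type $2$ (see Arendt and Bu \cite[Proposition 1.13]{AB}). In general, van Gaans \cite{vG} showed that a sequence of operators is $R$-bounded if its norms are in $\ell^r$. Improving a Fourier type criterion of Girardi and Weis \cite{GW}, Hyt\"onen and Veraar \cite[Theorem 5.1]{HV} proved that
\begin{equation}\label{eq:HV}
R(T(\R^d))\le C\|T\|_{B^{d/r}_{r,1}(\R^d;\calL(X,Y))}.
\end{equation}
For $d=1$, Deng, Lorist and Veraar \cite[Proposition 3.2]{DLV} recently obtained the same conclusion for the atomic space $R^r$, for its $\ell^r$-sums over disjoint intervals, and for functions of bounded $s$-variation with $s<r$.

We will determine how far results of this kind can be taken. For a function $T$ from a set $S$ into a Banach space $Z$, consider the quantity
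\begin{equation}\label{eq:intro}
\sup_\mu\ \inf\Big\{\sum_j\mu(E_j)^{1/r'}\|z_j\|:\ T=\sum_j\one_{E_j}z_j\text{ on }\supp\mu\Big\},
\end{equation}
where $\mu$ runs through the finitely supported probability measures on $S$ and the sums are finite. Let $A^r(S;Z)$ consist of the functions for which it is finite. We prove that every $T\in A^r(S;\calL(X,Y))$ has $R$-bounded range (see Theorem~\ref{thm:main}). The space $A^r$ strictly contains the spaces of \cite{HV} and \cite{DLV} just mentioned.

Conditions of Besov, H\"older, variation or atomic type are preserved when $T$ is composed with a bounded linear map. Among all conditions with this property, ours is the weakest. More precisely, let $2<q<\infty$, or let $q=2$ and $1<p<2$. If $T:S\to Z$ is not in $A^r(S;Z)$, then there are $X$ with cotype $q$, $Y$ with type $p$ and a bounded linear map $J:Z\to\calL(X,Y)$ such that $JT(S)$ is not $R$-bounded. For the remaining pairs $(p,q)$, and for operators between Lebesgue spaces, the weakest condition is obtained by adjusting a second Lorentz index (see Corollary~\ref{cor:optimal}).

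The theorem has two concrete forms. The first is a Littlewood--Paley condition on $\R^d$ which improves \eqref{eq:HV} in every dimension if $r>1$ (Theorem~\ref{thm:besov}). The second needs no parametrization at all. If $r<\infty$, $\calT\subset\calL(X,Y)$ is compact with diameter $D$, and $m$ is any probability measure on $\calT$, then
\begin{equation}\label{eq:intromm}
R(\calT)\le \inf_{T\in\calT}\|T\|+C\sup_{T\in\calT}\int_0^D\frac{d\tau}{m(B(T,\tau))^{1/r}}.
\end{equation}
This majorizing measure condition also has a converse (Theorem~\ref{thm:metric}). For instance, it describes exactly the compact metric spaces on which all $\alpha$-H\"older functions with values in $\calL(L^p)$ have $R$-bounded range, for $0<\alpha<1$, $1<p<\infty$ and $p\ne2$.

We further show that, for infinite-dimensional spaces, \eqref{eq:HV} holds \emph{only if} $X$ has cotype $q$ and $Y$ has type $p$ for some $p,q$ with $\frac1p-\frac1q=\frac1r$ (Theorem~\ref{thm:converse}). As an application we find the exact range of exponents in the variation result of \cite{DLV}. We do not determine the weakest condition for each individual pair $(X,Y)$. Example~\ref{ex:l1} shows that it does not depend on type and cotype alone.

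Our upper estimates rest on Pisier's factorization theorem \cite{Pi}, whose use in this context is due to \cite[Lemma 3.1]{HV}. The difference is that we keep the factorizing measure and adapt the decomposition of $T$ to it. The arguments in Section~\ref{sec:mm} adapt ideas of Talagrand \cite{Ta} and Bednorz \cite{Be1,Be2} on the boundedness of stochastic processes. Other links between $R$-bounds and summing norms appear in \cite{KVW}.

The notation $a\lesssim b$ means $a\le Cb$, and $a\eqsim b$ means $a\lesssim b\lesssim a$. The constant $C$ may depend on $X$, $Y$, $d$, the exponents and fixed auxiliary functions, but on nothing else.

\section{Preliminaries}

Banach spaces are real or complex, and $s'$ is the conjugate exponent of $s$. Let $(\varepsilon_n)_{n\ge1}$ be a Rademacher sequence. We write $\Rad_N(X)$ for $X^N$ with the norm $(\E\|\sum_n\varepsilon_nx_n\|^2)^{1/2}$. Its dual is $(X^*)^N$, with the dual norm for the pairing $\sum_n\lb x_n,x_n^*\rb$. By the contraction principle, coordinatewise multiplication by $a\in\ell^\infty_N$ has norm at most $2\|a\|_\infty$ on both spaces.

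\subsection{Type and cotype}
The space $X$ has \emph{type} $p\in[1,2]$ if $\|x\|_{\Rad_N(X)}\lesssim\|x\|_{\ell^p_N(X)}$, and \emph{cotype} $q\in[2,\infty]$ if $\|x\|_{\ell^q_N(X)}\lesssim\|x\|_{\Rad_N(X)}$. Let $p_X$ be the supremum of its types and $q_X$ the infimum of its cotypes. We need the following facts (cf.\ \cite[Chapters 11, 13 and 14]{DJT}). All constants are independent of $N$.

\begin{enumerate}
\item[(T1)] $\Rad_N(X)$ inherits the type and cotype of $X$. The dual of a space with type $p$ has cotype $p'$.
\item[(T2)] If $X$ has non-trivial type, i.e.\ $p_X>1$, then $q_X<\infty$, $p_{X^*}=(q_X)'$, and the norms of $\Rad_N(X)^*$ and $\Rad_N(X^*)$ are equivalent.
\item[(T3)] (Maurey--Pisier \cite{MP}) If $\dim X=\infty$ and $s\in\{p_X,q_X\}$, then for each $N$ there are $e_1,\dots,e_N\in X$ with $\|b\|_s\le\|\sum_nb_ne_n\|\le2\|b\|_s$ for all scalar sequences $b$. We call this an \emph{$\ell^s$-system}.
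\item[(T4)] If $E$ has cotype $s\in[2,\infty]$ and $u\in\calL(\ell^\infty_N,E)$, then there is a probability measure $\nu$ on $\{1,\dots,N\}$ such that
\[\|ua\|\le C\|u\|\,\|a\|_\infty\,\nu(\supp a)^{1/s},\qquad a\in\ell^\infty_N.\]
If $s\in\{2,\infty\}$, one can even achieve $\|ua\|\le C\|u\|\,\|a\|_{L^s(\nu)}$. Here $C$ depends only on $s$ and the cotype constant of $E$.
\end{enumerate}

For $2<s<\infty$, (T4) holds because $u$ is $(s,1)$-summing \cite[Theorem 11.14]{DJT} and therefore factors through $L^{s,1}(\nu)$ (see \cite{Pi} or \cite[Theorem 10.9]{DJT}). For $s=2$ the operator is $2$-summing and Pietsch's theorem applies. The case $s=\infty$ is trivial.

\subsection{$R$-boundedness}\label{ss:R}
For $\calT\subset\calL(X,Y)$, let $R(\calT)$ be the least $C\in[0,\infty]$ such that
\[\|(T_nx_n)_n\|_{\Rad_N(Y)}\le C\|(x_n)_n\|_{\Rad_N(X)}\]
for all $N$, $T_n\in\calT$ and $x_n\in X$. The set $\calT$ is \emph{$R$-bounded} if $R(\calT)<\infty$.

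Let $E$ be a Banach space and let $\Lambda_t:E\to\calL(X,Y)$, $t\in S$, be bounded linear maps. Then $f\mapsto R(\{\Lambda_tf:t\in S\})$ is a supremum of continuous seminorms. If it is finite on all of $E$, the uniform boundedness principle gives a constant $C$ with
\begin{equation}\label{eq:UB}
R(\{\Lambda_tf:t\in S\})\le C\|f\|_E,\qquad f\in E.
\end{equation}

\subsection{Lorentz spaces}
We use $\|f\|_{L^{s,w}}=\|t^{1/s}f^*(t)\|_{L^w(dt/t)}$, where $f^*$ is the non-increasing rearrangement. Thus $L^{s,s}=L^s$. For $1<s<\infty$,
\begin{equation}\label{eq:level}
\|f\|_{L^{s,w}(\mu)}\eqsim\big\|\big(2^k\mu(|f|>2^k)^{1/s}\big)_{k\in\Z}\big\|_{\ell^w}.
\end{equation}
From now on, a pair $(r,v)$ always satisfies $1<r\le v\le\infty$ or $r=v=1$. For a probability measure $\mu$ on a finite set we have
\begin{align}
\|\psi\|_{L^{r',v'}(\mu)}&\lesssim\|\psi\|_\infty^{1/r}\|\psi\|_{L^1(\mu)}^{1/r'},\label{eq:interp}\\
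\|g\|_{L^{r,v}(\mu)}&\lesssim\sup\Big\{\Big|\int\psi g\,d\mu\Big|:\|\psi\|_{L^{r',v'}(\mu)}\le1\Big\}.\label{eq:dual}
\end{align}
Both are clear for $r\in\{1,\infty\}$. Otherwise, the first follows from H\"older's inequality applied to $\|\psi\|_{L^{r',1}}=r'\int_0^{\|\psi\|_\infty}\mu(|\psi|>\lambda)^{1/r'}d\lambda$. The second follows from the usual duality on $(0,1)$ by taking conditional expectations (cf.\ \cite{BS}).

By \cite{Cr}, $L^{q,1}(0,1)$ has cotype $q$ if $2<q<\infty$. If $1<p<2\le v<\infty$, then $L^{p,v}(0,1)$, with an equivalent norm, has type $p$.

\subsection{Besov spaces}
Let $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Fix a real, even Schwartz function $\varphi_0$ on $\R^d$ with $\widehat\varphi_0(\xi)=1$ for $|\xi|\le\frac54$ and $\widehat\varphi_0(\xi)=0$ for $|\xi|\ge\frac32$. For $k\ge1$ let $\widehat\varphi_k(\xi)=\widehat\varphi_0(2^{-k}\xi)-\widehat\varphi_0(2^{1-k}\xi)$. For $T\in\mathscr S'(\R^d;Z)$ we put $T_k=\varphi_k*T$ and
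\[\|T\|_{B^s_{u,w}(\R^d;Z)}=\big\|\big(2^{ks}\|T_k\|_{L^u(\R^d;Z)}\big)_{k\ge0}\big\|_{\ell^w}.\]
The spaces $B^{d/r}_{r,1}$, and $B^s_{\infty,w}$ with $s>0$, embed into the bounded continuous functions. Moreover, $W^{d+1,r}\hookrightarrow B^{d/r}_{r,1}$.

\section{Tensor products}

Let $X$ have cotype $q$, let $Y$ have type $p$, and let $\frac1r=\frac1p-\frac1q$. We call an exponent $v$ \emph{admissible} in each of the following cases:
\begin{enumerate}
\item[(I)] $1<r<\infty$ and $v=\infty$.
\item[(II)] $v=r$, where $q\in\{2,\infty\}$ or $X$ is an $L^q$-space, and also $p\in\{1,2\}$ or $Y$ is an $L^p$-space.
\item[(III)] $1<p<2$, $q=\infty$, and $Y$ has cotype $v\in[2,\infty)$.
\end{enumerate}
The values $r=1$ and $r=\infty$ fall under (II). Our first lemma controls the projective norms of all the tensors $\sum_na_nx_n\otimes y_n^*$ by one measure.

\begin{lemma}\label{lem:dom}
Let $v$ be admissible, and let $(x_n)\in\Rad_N(X)$ and $(y_n^*)\in\Rad_N(Y)^*$ have norm one. Then there is a probability measure $\nu$ on $\{1,\dots,N\}$ such that for all $V\in\calL(X,Y)$ and $a\in\ell^\infty_N$,
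\begin{equation}\label{eq:dom}
\Big|\sum_{n=1}^Na_n\lb Vx_n,y_n^*\rb\Big|\lesssim\|V\|\,\|a\|_{L^{r',v'}(\nu)}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $u_1b=(b_nx_n)_n$ and $u_2c=(c_ny_n^*)_n$, from $\ell^\infty_N$ into $\Rad_N(X)$ and $\Rad_N(Y)^*$, have norm at most $2$. By (T1) these spaces have cotype $q$ and $p'$. Let $\nu_1,\nu_2$ be the measures from (T4), and let $\nu$ be the mean of $\nu_1$, $\nu_2$ and the uniform distribution. Then
\begin{equation}\label{eq:u12}
\|u_1b\|\lesssim\|b\|_\infty\nu(\supp b)^{1/q},\qquad\|u_2c\|\lesssim\|c\|_\infty\nu(\supp c)^{1/p'}.
\end{equation}
Note that $\frac1q+\frac1{p'}=\frac1{r'}$ and
\begin{equation}\label{eq:bc}
\Big|\sum_nb_nc_n\lb Vx_n,y_n^*\rb\Big|\le\|V\|\,\|u_1b\|\,\|u_2c\|.
\end{equation}
For $k\in\Z$ let $E_k=\{n:2^k<|a_n|\le2^{k+1}\}$.

(I): Apply \eqref{eq:bc} and \eqref{eq:u12} with $b=\one_{E_k}$ and $c=a\one_{E_k}$, and sum over $k$. This bounds the left side of \eqref{eq:dom} by a constant times $\|V\|\sum_k2^k\nu(E_k)^{1/r'}$. Now use \eqref{eq:level}.

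(II): We claim that $\nu_1$ and $\nu_2$ can be chosen so that $\|u_1b\|\lesssim\|b\|_{L^q(\nu)}$ and $\|u_2c\|\lesssim\|c\|_{L^{p'}(\nu)}$. For the exponents $2$ and $\infty$ this is part of (T4). Let $X$ be an $L^q$-space with $2<q<\infty$, so that $\Rad_N(X)=L^q(\ell^2_N)$ with equivalent norms. With $G=(\sum_n|x_n|^2)^{1/2}$, Jensen's inequality gives
\[\Big(\sum_n|b_nx_n|^2\Big)^{q/2}\le\sum_n|b_n|^q|x_n|^2G^{q-2}.\]
So we can take $\nu_1(n)=\|G\|_q^{-q}\int|x_n|^2G^{q-2}$. If $Y$ is an $L^p$-space with $1<p<2$, the same argument applies to $\Rad_N(Y)^*=L^{p'}(\ell^2_N)$. This proves the claim. Now write $a=bc$ with $\|b\|_{L^q(\nu)}\|c\|_{L^{p'}(\nu)}=\|a\|_{L^{r'}(\nu)}$ and use \eqref{eq:bc}.

(III): Here $r=p$. Let $\eta_k=(\one_{E_k}(n)Vx_n)_n\in\Rad_N(Y)$. For all choices of signs, $\|\sum_k\pm\eta_k\|\le\|V\|$. Since $\Rad_N(Y)$ has cotype $v$, we get $(\sum_k\|\eta_k\|^v)^{1/v}\lesssim\|V\|$. The left side of \eqref{eq:dom} is therefore at most
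\[\sum_k\|\eta_k\|\,\|u_2(a\one_{E_k})\|\lesssim\|V\|\Big(\sum_k\big(2^k\nu(E_k)^{1/p'}\big)^{v'}\Big)^{1/v'},\]
and \eqref{eq:level} finishes the proof.
\end{proof}

For the converse estimates we use the following notion. We call $(X,Y)$ a \emph{test pair} for $(r,v)$ if for every probability measure $\mu$ with finite support $F$ there is a linear map $J_\mu:L^{r,v}(\mu)\to\calL(X,Y)$ such that
\begin{equation}\label{eq:test}
\|J_\mu g\|\lesssim\|g\|_{L^{r,v}(\mu)},\qquad\int_F|g_s(s)|\,d\mu(s)\lesssim R(\{J_\mu g_s:s\in F\})
\end{equation}
for all $g$ and $(g_s)_{s\in F}$ in $L^{r,v}(\mu)$, with constants independent of $\mu$.

\begin{lemma}\label{lem:test}
Let $1\le p\le2\le q\le\infty$ and $\frac1r=\frac1p-\frac1q$.
\begin{enumerate}
\item The following spaces over $(0,1)$ form test pairs for $(r,v)$, in which $X$ has cotype $q$ and $Y$ has type $p$:
\[\begin{array}{llll}
X=L^{q,1},&Y=L^p,&v=\infty,&\text{if }2<q<\infty;\\
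X=L^2,&Y=L^{p,2},&v=\infty,&\text{if }q=2,\ 1<p<2;\\
X=L^\infty,&Y=L^{p,v},&2\le v<\infty,&\text{if }q=\infty,\ 1<p<2;\\
X=L^q,&Y=L^p,&v=r.&
\end{array}\]
\item If $X$ and $Y$ are infinite-dimensional, $X$ has non-trivial type, $q=q_X$ and $p=p_Y$, then $(X,Y)$ is a test pair for $(r,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Split $(0,1)$ into intervals $I_s$ of length $\mu(s)$, $s\in F$. Let $J_\mu g$ be multiplication by $\sum_sg(s)\one_{I_s}$. The first estimate in \eqref{eq:test} is H\"older's inequality for Lorentz spaces. For the second, take $x_s=\one_{I_s}$. For all signs we have $\|\sum_s\pm x_s\|_X=\|\one\|_X$, whereas
\[\Big\|\sum_s\pm(J_\mu g_s)x_s\Big\|_Y\gtrsim\Big\|\sum_s\pm g_s(s)\one_{I_s}\Big\|_{L^1}=\int_F|g_s(s)|\,d\mu(s).\]

(2): By (T2) and (T3) there are an $\ell^{q'}$-system $(e_s^*)_{s\in F}$ in $X^*$ and an $\ell^p$-system $(f_s)_{s\in F}$ in $Y$. Define
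\[(J_\mu g)x=\sum_s\mu(s)^{1/r}g(s)\lb x,e_s^*\rb f_s.\]
Since $\|(\lb x,e^*_s\rb)_s\|_q\le2\|x\|$, H\"older's inequality gives $\|J_\mu g\|\le4\|g\|_{L^r(\mu)}$.

Let $f_s^*$ be the coordinate functionals on the span of the $f_s$, so that $\|\sum_sb_sf_s^*\|\le\|b\|_{p'}$. Put $c_s=\mu(s)^{1/r}g_s(s)$ and $R=R(\{J_\mu g_s:s\in F\})$. If $(x_s)_{s\in F}$ has Rademacher norm one, then
\[\Big|\sum_sb_sc_s\lb x_s,e_s^*\rb\Big|=\Big|\E\Big\lb\sum_s\varepsilon_s(J_\mu g_s)x_s,\sum_s\varepsilon_sb_sf_s^*\Big\rb\Big|\le R\|b\|_{p'}.\]
Taking the supremum over $(x_s)$ and using (T2), we find $\|bc\|_{q'}\lesssim R\|b\|_{p'}$ for all $b$. Since $\frac1{q'}=\frac1r+\frac1{p'}$, this means $\|c\|_r\lesssim R$. Finally, $\int|g_s(s)|\,d\mu(s)\le\|c\|_r$.
\end{proof}

\section{The optimal function spaces}

Let $S$ be a set, and let $\calP(S)$ be the set of finitely supported probability measures on $S$. For $T:S\to Z$ and $\mu\in\calP(S)$ with support $F$, put
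\[\|T\|_\mu=\inf\Big\{\sum_j\|\psi_j\|_{L^{r',v'}(\mu)}\|z_j\|:\ T=\sum_j\psi_jz_j\text{ on }F\Big\},\]
where the sums are finite. This is the norm of the projective tensor product of $L^{r',v'}(\mu)$ and $Z$, and it induces the product topology on $Z^F$. Let $A^{r,v}(S;Z)$ be the space of all $T$ with
\[\|T\|_{A^{r,v}(S;Z)}:=\sup_{\mu\in\calP(S)}\|T\|_\mu<\infty.\]
Clearly $\|JT\|_{A^{r,v}}\le\|J\|\,\|T\|_{A^{r,v}}$ for every bounded linear map $J$ defined on $Z$.

We write $A^r=A^{r,\infty}$ if $r>1$, and $A^1=A^{1,1}$. Then $A^r\hookrightarrow A^{r,v}$. The norm of $A^r$ is equivalent to \eqref{eq:intro}. To see this, split each $\psi_j$ into four non-negative functions and use $\psi=\int_0^\infty\one_{\{\psi>\lambda\}}d\lambda$, which is a finite sum on $F$.

The following is our main result.

\begin{theorem}\label{thm:main}
Let $X$, $Y$ and $Z$ be Banach spaces and let $S$ be a set.
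\begin{enumerate}
\item If $X$ has cotype $q$, $Y$ has type $p$ and $\frac1r=\frac1p-\frac1q$, then for all $T:S\to\calL(X,Y)$,
\[R(T(S))\lesssim\|T\|_{A^r(S;\calL(X,Y))}.\]
More generally, this holds with $A^{r,v}$ for every admissible $v$.
\item If $(X,Y)$ is a test pair for $(r,v)$, then for all $T:S\to Z$,
\[\|T\|_{A^{r,v}(S;Z)}\lesssim\sup\big\{R(JT(S)):J\in\calL(Z,\calL(X,Y)),\ \|J\|\le1\big\}.\]
If $T\notin A^{r,v}(S;Z)$, then $JT(S)$ fails to be $R$-bounded for some such $J$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:DLV}
Part (1) contains \cite[Proposition 3.2]{DLV}. Indeed, let $S$ be the disjoint union of sets $S_i$. If $\mu(S_i)>0$ and $\mu_i$ is the normalized restriction of $\mu$ to $S_i$, then $\|\one_{S_i}T\|_\mu\le\mu(S_i)^{1/r'}\|T\|_{\mu_i}$. By H\"older's inequality,
\begin{equation}\label{eq:local}
\|T\|_{A^r(S;Z)}\le\big\|\big(\|T\|_{A^r(S_i;Z)}\big)_i\big\|_{\ell^r}.
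\end{equation}
In particular, $\|\sum_i\one_{S_i}z_i\|_{A^r}\lesssim\|(z_i)\|_{\ell^r(Z)}$. For $r<\infty$, the space $R^r$ consists of the $\ell^1$-combinations of such functions with intervals $S_i$ and $\|(z_i)\|_{\ell^r(Z)}\le1$. Hence $R^r\hookrightarrow A^r$, and \eqref{eq:local} covers its $\ell^r$-sums. The space $A^\infty$ consists of all bounded functions.

For $r<\infty$ these inclusions are strict, because $A^r$ imposes no regularity in the parameter. By Theorem~\ref{thm:metric} below it contains every function whose range lies in a compact set with a majorizing measure.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1): The assertion for $A^r$ is case (I) if $1<r<\infty$ and case (II) otherwise. So let $v$ be admissible. Let $t_1,\dots,t_N\in S$ and let $(x_n)\in\Rad_N(X)$ have norm one. Choose a norming functional $(y_n^*)\in\Rad_N(Y)^*$ for $(T(t_n)x_n)_n$. Let $\nu$ be given by Lemma~\ref{lem:dom}, and put $\mu=\sum_n\nu(n)\delta_{t_n}$. The measure $\nu$ constructed there has full support, so each $t_n$ is in $\supp\mu$.

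Suppose that $T=\sum_j\psi_jV_j$ on $\supp\mu$. The function $n\mapsto\psi_j(t_n)$ has the same distribution under $\nu$ as $\psi_j$ has under $\mu$. Therefore
\[\|(T(t_n)x_n)_n\|_{\Rad_N(Y)}=\sum_j\sum_n\psi_j(t_n)\lb V_jx_n,y_n^*\rb\lesssim\sum_j\|V_j\|\,\|\psi_j\|_{L^{r',v'}(\mu)}.\]
The infimum of the right side is $\|T\|_\mu\le\|T\|_{A^{r,v}}$.

(2): Let $\mu\in\calP(S)$ have support $F$. By the Hahn--Banach theorem there are $z_s^*\in Z^*$, $s\in F$, such that
\[\int_F\lb T(s),z_s^*\rb\,d\mu(s)=\|T\|_\mu,\qquad\Big|\int_F\lb f(s),z_s^*\rb\,d\mu(s)\Big|\le\|f\|_\mu\quad(f\in Z^F).\]
Define $(Uz)(s)=\lb z,z_s^*\rb$. Taking $f=\psi z$ and using \eqref{eq:dual}, we see that $\|Uz\|_{L^{r,v}(\mu)}\lesssim\|z\|$. Hence $J=J_\mu U$ satisfies $\|J\|\lesssim1$. By \eqref{eq:test} with $g_s=UT(s)$,
\[\|T\|_\mu=\int_Fg_s(s)\,d\mu(s)\lesssim R(JT(S)).\]
This proves the estimate. The last assertion follows from \eqref{eq:UB}, applied to the maps $J\mapsto JT(t)$.
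\end{proof}

We can now identify the weakest condition for all values of the exponents.

\begin{corollary}\label{cor:optimal}
Let $1\le p\le2\le q\le\infty$, $\frac1r=\frac1p-\frac1q$ and $T:S\to Z$. The following are equivalent:
\begin{enumerate}
\item For all $X$ with cotype $q$, all $Y$ with type $p$ and all bounded linear maps $J:Z\to\calL(X,Y)$, the set $JT(S)$ is $R$-bounded.
\item The function $T$ belongs to
\[\begin{cases}
A^{r,r}(S;Z)&\text{if }p\in\{1,2\}\text{ and }q\in\{2,\infty\},\\
\bigcap_{2\le v<\infty}A^{r,v}(S;Z)&\text{if }1<p<2\text{ and }q=\infty,\\
A^r(S;Z)&\text{in all other cases.}
\end{cases}\]
\end{enumerate}
Moreover, fix $X=L^a(0,1)$ and $Y=L^b(0,1)$ with $1<a,b<\infty$, and let $q=a\vee2$ and $p=b\wedge2$. Then $JT(S)$ is $R$-bounded for all $J$ if and only if $T\in A^{r,r}(S;Z)$.
\end{corollary}

\begin{proof}
That (2) implies (1) follows from Theorem~\ref{thm:main}(1) with (II), (III) and (I), respectively. In the second case we use that $Y$ has finite cotype by (T2). The converse follows from Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:test}(1). For the last assertion use (II) and Lemma~\ref{lem:test}(2).
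\end{proof}

\section{Besov spaces and $R$-boundedness}

By the converse of H\"older's inequality, the norm of $B^{d/r}_{r,1}$ is the supremum of $\sum_k2^{kd/r}\int\|T_k\|\,g_k^{1/r'}dx$ over all sequences of probability densities $g_k$. We will see that it suffices to consider densities which are regularizations of a single measure. Put $P_k(x)=2^{kd}(1+2^k|x|)^{-d-1}$ and
\[[T]_r=\sup_{\mu\in\calP(\R^d)}\sum_{k\ge0}2^{kd/r}\int_{\R^d}\|T_k(x)\|\,\big(P_k*\mu(x)\big)^{1/r'}dx.\]

\begin{theorem}\label{thm:besov}
Let $r\in[1,\infty]$ and $T\in\mathscr S'(\R^d;Z)$.
\begin{enumerate}
\item If $[T]_r<\infty$, then $T$ is given by the absolutely convergent series $T(t)=\sum_kT_k(t)$, and $\|T\|_{A^r(\R^d;Z)}\lesssim[T]_r$. In particular, if $Z=\calL(X,Y)$, where $X$ has cotype $q$, $Y$ has type $p$ and $\frac1r=\frac1p-\frac1q$, then
\[R(T(\R^d))\lesssim[T]_r.\]
\item With $Q_n=n+[0,1)^d$ one has
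\begin{equation}\label{eq:amalgam}
[T]_r\lesssim\Big\|\Big(\sum_k2^{kd/r}\|T_k\|_{L^r(Q_n;Z)}\Big)_{n\in\Z^d}\Big\|_{\ell^r}\le\|T\|_{B^{d/r}_{r,1}(\R^d;Z)}.
\end{equation}
If $1<r<\infty$, then also
\begin{equation}\label{eq:TL}
[T]_r\lesssim\Big\|\sum_k2^{kd/r}\|T_k(\cdot)\|\Big\|_{L^{r,1}(\R^d)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Let $\phi_k=\varphi_{k-1}+\varphi_k+\varphi_{k+1}$, where $\varphi_{-1}=0$. Then $|\phi_k|\lesssim P_k\le2^{kd}$ and $T_k(t)=\int\phi_k(t-x)T_k(x)\,dx$. If $\mu\in\calP(\R^d)$ has support $F$, this is a Bochner integral in $Z^F$. By \eqref{eq:interp},
\[\|T_k\|_\mu\le\int\|\phi_k(\cdot-x)\|_{L^{r',v'}(\mu)}\|T_k(x)\|\,dx\lesssim2^{kd/r}\int\big(P_k*\mu(x)\big)^{1/r'}\|T_k(x)\|\,dx.\]
Hence $\sum_k\|T_k\|_\mu\lesssim[T]_r$. For $\mu=\delta_t$ this shows that $\sum_k\|T_k(t)\|$ is bounded in $t$. By dominated convergence the sum $\sum_kT_k(t)$ represents $T$. For general $\mu$ we then obtain $\|T\|_\mu\lesssim[T]_r$. The $R$-bound follows from Theorem~\ref{thm:main}(1).

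(2): We have $\int P_k\lesssim1$ and $P_k(x)\le|x|^{-d-1}$. Hence, uniformly in $k$,
\[\int_{Q_n}P_k*\mu\,dx\lesssim b_n:=\int(1+|n-t|)^{-d-1}d\mu(t),\qquad\sum_nb_n\lesssim1.\]
H\"older's inequality, first on $Q_n$ and then in $n$, gives the first estimate in \eqref{eq:amalgam}. The second is Minkowski's inequality.

For \eqref{eq:TL}, note that $\sup_kP_k*\mu$ is dominated by a multiple of the Hardy--Littlewood maximal function of $\mu$. By the weak type inequality, $(\sup_kP_k*\mu)^{1/r'}$ is bounded in $L^{r',\infty}$, uniformly in $\mu$. Now apply H\"older's inequality for Lorentz spaces.
\end{proof}

\begin{example}
For $r>1$ the condition $[T]_r<\infty$ is strictly weaker than $T\in B^{d/r}_{r,1}$. Let $\eta\neq0$ be a real Schwartz function with $\widehat\eta$ supported in $\{|\xi|\le\frac12\}$, and put $\eta_k(x)=\cos(2^kx_1)\eta(x)$. For $0\ne z\in Z$ and $e=(1,0,\dots,0)$ let
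\[T(x)=\sum_{k\ge1}k^{-1}2^{-kd/r}\eta_k(x-ke)\,z.\]
The $k$th term equals $T_k$, and $\|\eta_k\|_r\eqsim1$. So the Besov norm is comparable to $\sum_k1/k=\infty$. On the other hand, by the decay of $\eta$ and Young's inequality, the middle term in \eqref{eq:amalgam} is at most a constant times $\|(1/k)_k\|_{\ell^r}\|z\|$.
\end{example}

The next example shows that one has to leave the Besov scale in order to gain anything. It is modelled on the classical examples for the sharpness of Kolmogorov's continuity criterion.

\begin{example}
Let $(X,Y)$ be a test pair for $(r,r)$ with $r<\infty$, and let $w>1$. Then there is a compactly supported $T\in B^{d/r}_{\infty,w}(\R^d;\calL(X,Y))$ whose range is not $R$-bounded.
\end{example}

\begin{proof}
Let $\eta$ be smooth and supported in the unit ball, with $\eta(0)=1$. Let $\mu$ be the uniform distribution on $F=2^{-K}\Z^d\cap[0,1)^d$. For $1\le k\le K$ define $f_k:\R^d\to L^r(\mu)$ by $f_k(t)=\eta(2^k(t-\cdot))$. Balls of radius $2^{-k}$ have $\mu$-measure $\lesssim2^{-kd}$, so $\|D^\gamma f_k\|_\infty\lesssim2^{k|\gamma|-kd/r}$ for $|\gamma|\le d+1$. The moments of $\varphi_j$ vanish for $j\ge1$, and so Taylor's formula gives
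\[2^{jd/r}\|\varphi_j*f_k\|_\infty\lesssim2^{(j-k)d/r}\min\{1,2^{(k-j)(d+1)}\}.\]
The right side is summable in $j-k\in\Z$. Hence $T=\sum_{k=1}^KJ_\mu f_k$ has norm $\lesssim K^{1/w}$ in $B^{d/r}_{\infty,w}$, and it is supported in $[-1,2]^d$. Since $f_k(s)(s)=1$ for $s\in F$, \eqref{eq:test} gives $R(T(\R^d))\gtrsim K$. Let $K\to\infty$ and use \eqref{eq:UB}.
\end{proof}

We end the section with the necessity of the assumptions on $X$ and $Y$. The use of rank one operators goes back to the case $r=\infty$ in \cite{AB}.

\begin{theorem}\label{thm:converse}
Let $X$ and $Y$ be infinite-dimensional, $r\in[1,\infty]$ and $d\ge1$. The following are equivalent:
\begin{enumerate}
\item $X$ has cotype $q$ and $Y$ has type $p$ for some $p,q$ with $\frac1p-\frac1q=\frac1r$.
\item Every $T\in A^r(\R^d;\calL(X,Y))$ has $R$-bounded range.
\item Every $T\in B^{d/r}_{r,1}(\R^d;\calL(X,Y))$ has $R$-bounded range.
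\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and \ref{thm:besov} we only need to show that (3) implies (1). By \eqref{eq:UB}, (3) implies \eqref{eq:HV}. Apply this to $T=\sum_{n=1}^N\eta_nV_n$, where the $\eta_n$ are disjointly supported translates of a smooth bump function with maximum one. Using $W^{d+1,r}\hookrightarrow B^{d/r}_{r,1}$ we get $R(\{V_1,\dots,V_N\})\lesssim\|(\|V_n\|)_n\|_r$. Take $V_n=\lb\cdot,x_n^*\rb y_n$, where $x_n^*$ is a norming functional for $x_n$. It follows that for all $x_n\in X$ and $y_n\in Y$,
\begin{equation}\label{eq:mixed}
\big\|(\|x_n\|y_n)_n\big\|_{\Rad_N(Y)}\lesssim\|(y_n)_n\|_{\ell^r_N(Y)}\|(x_n)_n\|_{\Rad_N(X)}.
\end{equation}

Put $p=p_Y$ and $q=q_X$. By (T3) there are an $\ell^q$-system $(e_n)_{n=1}^N$ in $X$ and an $\ell^p$-system $(f_n)_{n=1}^N$ in $Y$. With $x_n=e_n$ and $y_n=f_n$ we obtain $N^{1/p}\lesssim N^{1/r+1/q}$, so $\frac1p-\frac1q\le\frac1r$. If the inequality is strict, then $Y$ has a type $\tilde p$ and $X$ has a cotype $\tilde q$ with $1/\tilde p-1/\tilde q<1/r$. Decreasing $\tilde p$ and increasing $\tilde q$, we arrive at (1).

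Suppose now that $\frac1p-\frac1q=\frac1r$. With $y_n=a_nf_n$, \eqref{eq:mixed} gives
\[\|(a_n\|x_n\|)_n\|_p\lesssim\|a\|_r\|(x_n)_n\|_{\Rad_N(X)}.\]
Taking the supremum over $\|a\|_r\le1$ shows that $X$ has cotype $q$. Next, given non-zero $z_n\in Y$, take $x_n=\|z_n\|^{p/q}e_n$ and $y_n=z_n/\|x_n\|$. Then $\|y_n\|\le\|z_n\|^{p/r}$, and \eqref{eq:mixed} gives
\[\|(z_n)_n\|_{\Rad_N(Y)}\lesssim\Big(\sum_n\|z_n\|^p\Big)^{1/r+1/q}.\]
Thus $Y$ has type $p$.
\end{proof}

\section{Majorizing measures and $R$-boundedness}\label{sec:mm}

In this section $1\le r<\infty$, and $(M,\rho)$ is a compact metric space with diameter $D>0$ and closed balls $B(t,\tau)$. For a Borel probability measure $m$ on $M$ put
\[\sigma_m(t)=\int_0^D\frac{d\tau}{m(B(t,\tau))^{1/r}},\qquad\Gamma_r(M,\rho)=\inf_m\sup_{t\in M}\sigma_m(t).\]
One calls $m$ a \emph{majorizing measure} if $\sigma_m$ is bounded. For $T:M\to Z$ let
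\[\|T\|_{\Lip}=\frac1D\sup_t\|T(t)\|+\sup_{s\ne t}\frac{\|T(t)-T(s)\|}{\rho(t,s)}.\]

\begin{theorem}\label{thm:metric}
The following assertions hold, with constants independent of $M$.
\begin{enumerate}
\item For all $T:M\to Z$ one has $\|T\|_{A^r(M;Z)}\lesssim\Gamma_r(M,\rho)\|T\|_{\Lip}$. In particular, if $Z=\calL(X,Y)$, where $X$ has cotype $q$, $Y$ has type $p$ and $\frac1r=\frac1p-\frac1q$, then
\[R(T(M))\lesssim\Gamma_r(M,\rho)\|T\|_{\Lip}.\]
\item Assume one of the following:
\begin{enumerate}
\item $r>1$ and $(X,Y)$ is a test pair for $(r,\infty)$;
\item $(X,Y)$ is a test pair for $(r,r)$, and $\rho=\kappa^\alpha$ for a metric $\kappa$ and some $\alpha\in(0,1)$.
\end{enumerate}
Then
\[\Gamma_r(M,\rho)\lesssim\sup\{R(T(M)):\ T:M\to\calL(X,Y),\ \|T\|_{\Lip}\le1\}.\]
If $M$ has no majorizing measure, then some Lipschitz function $T:M\to\calL(X,Y)$ has a range which is not $R$-bounded.
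\end{enumerate}
\end{theorem}

The estimate \eqref{eq:intromm} follows by applying (1) to the map $T\mapsto T-T_0$ on $\calT$, with $T_0\in\calT$.

\begin{remark}
Majorizing measures are sufficient for the boundedness of processes with Lipschitz increments in $L^r$ by \cite{Ta,Be1}. For metrics as in (b) they are necessary by \cite{Be2}. Part (1) corresponds to increments in $L^{r,\infty}$. From \cite{Be1} we borrow the idea of chaining from the finest level with a large ratio between the levels. The test functions in (2) are variants of those in \cite{Ta}.
\end{remark}

We need a standard minimax lemma, which goes back to Fernique (cf.\ \cite{Ta}). Let $N(\tau)$ be the least number of balls of radius $\tau$ which cover $M$.

\begin{lemma}\label{lem:minimax}
One has $\displaystyle\Gamma_r(M,\rho)\le\sup_{\mu\in\calP(M)}\int\sigma_\mu\,d\mu\le2\int_0^DN(\tau)^{1/r}d\tau$.
\end{lemma}

\begin{proof}
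Denote the middle term by $\Gamma$. For the first inequality let $\Gamma<c<\infty$, and let $F\subset M$ be finite. We claim that $\max_F\sigma_m<c$ for some $m$ with support $F$.

The set of $f\in\R^F$ with $f\ge\sigma_m|_F$ for some such $m$ is convex. If the claim fails, it can be separated from the open convex set $\{f:\max f<c\}$. The separating functional is bounded above on the latter set, so it is positive. After normalization it is a probability measure $\mu$ on $F$ with $\int\sigma_m\,d\mu\ge c$ for all $m$ with support $F$. For $0<\theta<1$ choose such an $m$ with $m\ge\theta\mu$. Then $c\le\theta^{-1/r}\Gamma$, which is false for $\theta$ close to $1$. This proves the claim.

Apply it to increasing finite sets $F_n$ with dense union, and let $m$ be the weak limit of a subsequence of the resulting measures $m_n$. Along this subsequence $\limsup_nm_n(B)\le m(B)$ for closed balls $B$. By Fatou's lemma, $\sigma_m\le c$ on $\bigcup_nF_n$. If $t_j\to t$, then $\limsup_jm(B(t_j,\tau))\le m(B(t,\tau))$. A second application of Fatou's lemma gives $\sigma_m\le c$ on $M$.

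For the second inequality, split $M$ into $N(\tau/2)$ sets $E_i$ of diameter at most $\tau$. Then
\[\int\mu(B(t,\tau))^{-1/r}d\mu(t)\le\sum_{i:\,\mu(E_i)>0}\mu(E_i)^{1/r'}\le N(\tau/2)^{1/r},\]
and we integrate over $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
(1): Let $\|T\|_{\Lip}\le1$ and $\mu\in\calP(M)$. Let $m$ satisfy $\sigma:=\sup_t\sigma_m(t)<\infty$, and note that $D\le\sigma$. We have to show that $\|T\|_\mu\lesssim\sigma$. Put $L=\lceil4^r\rceil$ and $\lambda=L^{1/r}\ge4$.

We first choose finite subsets of $M$ at random. For $k\ge0$ let $M_k$ be the set of values of $L^k$ samples from $m$, all samples being independent. Put $h_k(t)=\rho(t,M_k)$. Then
\[\E h_k(t)=\int_0^D\big(1-m(B(t,\tau))\big)^{L^k}d\tau.\]
Since $\sum_kL^{k/r}e^{-L^kx}\lesssim x^{-1/r}$ for $x>0$, we have $\sum_k\lambda^k\E h_k(t)\lesssim\sigma$ for every $t\in M$. Consider
\[\Sigma_1=\sum_{k\ge0}\lambda^k\int h_k\,d\mu,\qquad\Sigma_2=\sum_{k\ge0}\lambda^kL^{-k}\sum_{u\in M_{k+1}}h_k(u).\]
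As $M_{k+1}$ is independent of $M_k$, both have expectation $\lesssim\sigma$. Fix a realization with $\Sigma_1+\Sigma_2\lesssim\sigma$.

Let $\theta_k:M\to M_k$ be a nearest point map. Fix $K$, put $\pi_K=\theta_K$, and put $\pi_k=\theta_k\circ\pi_{k+1}$ for $k<K$. For $t\in M$ write $b_k=\rho(t,\pi_kt)$. Then $b_K=h_K(t)$, and for $k<K$,
\[h_k(\pi_{k+1}t)\le b_{k+1}+h_k(t),\qquad b_k\le b_{k+1}+h_k(\pi_{k+1}t)\le2b_{k+1}+h_k(t).\]
Thus $b_k\le\sum_{j\ge k}2^{j-k}h_j(t)$. Since $\lambda\ge4$, we get $\sum_{k\le K}\lambda^kb_k\le2\sum_j\lambda^jh_j(t)$, and hence
\begin{equation}\label{eq:chain}
\sum_{k<K}\lambda^kh_k(\pi_{k+1}t)\le2\sum_{j\ge0}\lambda^jh_j(t).
\end{equation}

Let $M_0=\{u_0\}$ and $E_{k,u}=\{t:\pi_{k+1}t=u\}$. By telescoping,
\[T\circ\pi_K=T(u_0)+\sum_{k<K}\sum_{u\in M_{k+1}}\one_{E_{k,u}}\big(T(u)-T(\theta_ku)\big).\]
Considering $x\ge L^{-k}$ and $x<L^{-k}$ separately, one sees that $x^{1/r'}\le\lambda^kx+\lambda^kL^{-k}$. By \eqref{eq:interp} and \eqref{eq:chain},
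\[\|T\circ\pi_K\|_\mu\lesssim D+\sum_{k<K}\sum_{u\in M_{k+1}}h_k(u)\,\mu(E_{k,u})^{1/r'}\le D+2\Sigma_1+\Sigma_2\lesssim\sigma.\]
Finally, $\Sigma_1<\infty$ implies that $\theta_Kt\to t$ for $t\in\supp\mu$. Letting $K\to\infty$ we obtain $\|T\|_\mu\lesssim\sigma$. The $R$-bound follows from Theorem~\ref{thm:main}(1).

(2): Let $v=\infty$ in case (a) and $v=r$ in case (b). Let $\mu\in\calP(M)$ have support $F$. We will construct $g_t\in L^{r,v}(\mu)$, $t\in M$, such that
\begin{equation}\label{eq:g}
\|g_t\|_{L^{r,v}}\lesssim D,\qquad\|g_t-g_{t'}\|_{L^{r,v}}\lesssim\rho(t,t'),\qquad g_s(s)\ge\tfrac12\sigma_\mu(s)\quad(s\in F).
\end{equation}
By \eqref{eq:test}, $T(t)=J_\mu g_t$ then satisfies $\|T\|_{\Lip}\lesssim1$ and $R(T(M))\gtrsim\int\sigma_\mu\,d\mu$. The assertions follow from Lemma~\ref{lem:minimax} and \eqref{eq:UB}.

In case (a) put, for $s\in F$,
\[g_t(s)=\int_{\rho(t,s)}^D\mu(B(s,2\tau))^{-1/r}d\tau,\qquad H_t(s)=\mu\big(B(t,\rho(t,s))\big)^{-1/r}.\]
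If $\tau\ge\rho(t,s)$, then $B(s,2\tau)\supset B(t,\rho(t,s))$. Therefore
\[0\le g_t\le DH_t,\qquad|g_t-g_{t'}|\le\rho(t,t')\max\{H_t,H_{t'}\}.\]
Suppose that $\{s\in F:H_t(s)>\beta\}$ is non-empty, and let $s_0$ be a point of this set farthest from $t$. The set lies in $B(t,\rho(t,s_0))$, which has measure $H_t(s_0)^{-r}<\beta^{-r}$. So $\|H_t\|_{L^{r,\infty}(\mu)}\le1$, which gives the first two properties in \eqref{eq:g}. The third follows by a change of variables.

In case (b) let $B_\kappa$ denote the balls of $\kappa$, and put
\[g_t(s)=\alpha\int_0^{D^{1/\alpha}}\Big(1-\frac{\kappa(t,s)}\tau\Big)_+\mu(B_\kappa(s,2\tau))^{-1/r}\tau^{\alpha-1}d\tau.\]
If $s\in B_\kappa(t,\tau)$, then $B_\kappa(s,2\tau)\supset B_\kappa(t,\tau)$. Hence
\[\big\|\one_{B_\kappa(t,\tau)}\,\mu(B_\kappa(\cdot,2\tau))^{-1/r}\big\|_{L^r(\mu)}\le1.\]
By Minkowski's inequality, $\|g_t\|_{L^r(\mu)}\le D$ and
\[\|g_t-g_{t'}\|_{L^r(\mu)}\le2\alpha\int_0^\infty\min\Big\{1,\frac{\kappa(t,t')}\tau\Big\}\tau^{\alpha-1}d\tau=\frac{2\rho(t,t')}{1-\alpha}.\]
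Moreover, $g_s(s)=\int_0^D\mu(B(s,2^\alpha\tau))^{-1/r}d\tau\ge\frac12\sigma_\mu(s)$.
\end{proof}

\section{Applications}

\subsection{H\"older continuous functions}
For H\"older functions we obtain a characterization which is valid for individual pairs of spaces.

\begin{corollary}\label{cor:holder}
Let $X$ and $Y$ be infinite-dimensional. Assume that $X$ has non-trivial type and cotype $q_X$, that $Y$ has type $p_Y$, and that $\frac1r=\frac1{p_Y}-\frac1{q_X}>0$. Let $(M,\rho)$ be a compact metric space and let $\alpha\in(0,1)$. Then every $\alpha$-H\"older function $M\to\calL(X,Y)$ has $R$-bounded range if and only if there is a Borel probability measure $m$ on $M$ with
\[\sup_{t\in M}\int_0^1\frac{\tau^{\alpha-1}\,d\tau}{m(B(t,\tau))^{1/r}}<\infty.\]
\end{corollary}

This applies to $X=Y=L^p(0,1)$ for $1<p<\infty$, $p\ne2$, with $\frac1r=|\frac1p-\frac12|$.

\begin{proof}
Apply Theorem~\ref{thm:metric} to $(M,\rho^\alpha)$, using Lemma~\ref{lem:test}(2) for the necessity.
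\end{proof}

The assumption that $X$ has non-trivial type cannot be removed.

\begin{example}\label{ex:l1}
Let $1<p<2$, $\frac1r=\frac1p-\frac12$ and $\delta_k=2^{-k/r}/(k+1)$. On $M=\{0,1\}^{\mathbb N}$ put $\rho(s,t)=\delta_k$ if the longest common initial segment of $s$ and $t$ has length $k$. Every positive power of $\rho$ is a metric, so Lipschitz functions for $\rho$ are $\alpha$-H\"older functions for $\rho^{1/\alpha}$. We have $\Gamma_r(M,\rho)=\infty$, so some Lipschitz function $M\to\calL(\ell^2,\ell^p)$ has a range which is not $R$-bounded. However, every Lipschitz function $M\to\calL(\ell^1,\ell^p)$ has $R$-bounded range.
\end{example}

\begin{proof}
For $\delta_{k+1}\le\tau<\delta_k$, the balls of radius $\tau$ are the $2^{k+1}$ cylinders of length $k+1$. Average $\sigma_m$ with respect to the uniform product measure. By Jensen's inequality,
\[\sup_t\sigma_m(t)\ge\sum_k(\delta_k-\delta_{k+1})2^{(k+1)/r}=\infty.\]

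Next let $f:M\to\ell^p$ satisfy $\|f\|_{\Lip}\le1$. Let $\sum_{n=1}^N|c_n|^2=1$ and $\mu=\sum_n|c_n|^2\delta_{t_n}$. The space $L^2(\mu)$ has an orthonormal Haar basis. It consists of $\one$ and of one mean zero function $h_Q$, supported in $Q$, for each cylinder $Q$ whose two halves have positive measure. If $Q$ has length $k$, then $\|\int fh_Q\,d\mu\|\le\delta_k\mu(Q)^{1/2}$. By Khinchine's inequality, Parseval's identity in each coordinate, and $p\le2$,
\begin{align*}
\|(c_nf(t_n))_n\|_{\Rad_N(\ell^p)}^p&\eqsim\Big\|\Big(\int|f|^2d\mu\Big)^{1/2}\Big\|_{\ell^p}^p\le1+\sum_Q\Big\|\int fh_Q\,d\mu\Big\|^p\\
&\le1+\sum_k\delta_k^p2^{k(1-p/2)}=1+\sum_k(k+1)^{-p}.
\end{align*}
For $T:M\to\calL(\ell^1,\ell^p)$ with $\|T\|_{\Lip}\le1$, apply this to $f=T(\cdot)e_j$, where $(e_j)$ is the unit vector basis. By the triangle inequality and Khinchine's inequality,
\[\|(T(t_n)x_n)_n\|_{\Rad_N(\ell^p)}\lesssim\sum_j\Big(\sum_n|x_n(j)|^2\Big)^{1/2}\eqsim\|(x_n)_n\|_{\Rad_N(\ell^1)}.\qedhere\]
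\end{proof}

\subsection{Functions of bounded variation}
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $\Phi(0)=0$. A function $T$ on an interval has \emph{bounded $\Phi$-variation} if there are $c,V>0$ such that $\sum_i\Phi(c\|T(t_{i+1})-T(t_i)\|)\le V$ for all increasing finite sequences $(t_i)$. For $\Phi(\tau)=\tau^s$ one speaks of bounded $s$-variation.

\begin{proposition}\label{prop:Phi}
Let $X$ have cotype $q$, let $Y$ have type $p$, and let $\frac1r=\frac1p-\frac1q\in(0,1)$. If
\begin{equation}\label{eq:Phi}
\int_0^1\Phi(\tau)^{-1/r}d\tau<\infty,
\end{equation}
then every $\calL(X,Y)$-valued function of bounded $\Phi$-variation has $R$-bounded range. If $(X,Y)$ is a test pair for $(r,\infty)$, then \eqref{eq:Phi} is also necessary.
\end{proposition}

\begin{proof}
If the range contains $N$ points with mutual distances greater than $\tau$, then $(N-1)\Phi(c\tau)\le V$. So its closure is compact and satisfies $N(\tau)\le1+V/\Phi(c\tau)$. The first assertion follows from Lemma~\ref{lem:minimax} and \eqref{eq:intromm}.

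For the second, give $[0,1]$ the metric $\rho(s,t)=\Phi^{-1}(|s-t|)$. Lipschitz functions for $\rho$ have bounded $\Phi$-variation. For every $m$ we have $\int_0^1m(B(t,\tau))\,dt\le2\Phi(\tau)$, so by Jensen's inequality
\[\int_0^1\sigma_m(t)\,dt\ge\int_0^D(2\Phi(\tau))^{-1/r}d\tau.\]
Now apply Theorem~\ref{thm:metric}(2).
\end{proof}

Finally, we show that the endpoint left out in \cite[Proposition 3.2]{DLV} fails for every pair of infinite-dimensional spaces.

\begin{theorem}
Let $X$ and $Y$ be infinite-dimensional and let $1<s<\infty$. The following are equivalent:
\begin{enumerate}
\item $\frac1s>\frac1{p_Y}-\frac1{q_X}$.
\item Every $T:[0,1]\to\calL(X,Y)$ of bounded $s$-variation has $R$-bounded range.
\item Every $\frac1s$-H\"older function $T:[0,1]\to\calL(X,Y)$ has $R$-bounded range.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is proved in \cite{DLV}. It also follows from Proposition~\ref{prop:Phi}, with $p$ and $q$ chosen so that $s<r<\infty$. Clearly (2) implies (3).

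Suppose that (1) fails, so that $\frac1r:=\frac1{p_Y}-\frac1{q_X}\ge\frac1s$. Let $I$ run through the dyadic subintervals of $[0,1]$ of lengths $2^{-1},\dots,2^{-K}$. Let $\psi_I$ be the tent function on $I$, with value $1$ at the midpoint $t_I$. Take an $\ell^{q_X}$-system $(e_I)$ in $X$ and an $\ell^{p_Y}$-system $(f_I)$ in $Y$. By the Hahn--Banach theorem, $(e_I)$ has biorthogonal functionals $e_I^*\in X^*$ of norm at most one. Put
\[T(t)=\sum_I|I|^{1/s}\psi_I(t)\lb\cdot,e_I^*\rb f_I.\]
Then $T(0)=0$ and, uniformly in $K$,
\[\|T(t)-T(t')\|\lesssim\sum_{k\ge1}2^{-k/s}\min\{1,2^k|t-t'|\}\lesssim|t-t'|^{1/s}.\]
Moreover, $T(t_I)e_I=|I|^{1/s}f_I$. Testing on $x_I=b_Ie_I$ and optimizing over $b$, we obtain
\[2R(T([0,1]))\ge\big\|(|I|^{1/s})_I\big\|_r\ge\big\|(|I|^{1/s})_I\big\|_s=K^{1/s}.\]
By \eqref{eq:UB}, (3) fails.
\end{proof}

\end{document}
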